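# $U(1)$ local strings in generalized hybrid metric-Palatini gravity: regular solutions and the maximal symmetry-breaking scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full Abelian-Higgs string in generalized hybrid metric-Palatini gravity, for a large class of potentials with a stable Minkowski vacuum. For every winding number and Higgs self-coupling, we prove that smooth, asymptotically conical strings exist exactly when the symmetry-breaking scale $\eta$ lies below a critical value $\eta_c$. The string of least deficit angle has a strictly smaller deficit than any conical string of general relativity with the same parameters. Our main result determines $\eta_c$ when the mass scale $m$ of the gravitational scalars is small: $\eta_c\sim C\,M_P(e_0M_P/m)^{1/3}$, where $e_0$ is the gauge coupling. The exponent is the same throughout the class, and $C^6$ is the ratio of a constant of the Higgs sector to a constant of the gravitational potential. For quadratic Lagrangians we also give an explicit bound at finite $m$. The results include metric $f(R)$ models such as that of Starobinsky.

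## 1. Introduction

Hybrid metric-Palatini gravity supplements the metric curvature with that of an independent connection. It can drive cosmic acceleration while passing local tests [1]. Its generalized version [2] has an arbitrary Lagrangian $f(R,\mathcal R)$ and carries two scalar fields, one of which sets the local strength of gravity.

Local $U(1)$ strings [3] probe this structure at high energy. In general relativity (GR) their exterior is a cone, which closes up when $\eta$ reaches about the reduced Planck mass $M_P$. This is known analytically at the Bogomol'nyi coupling [4–6] and numerically at other couplings [7].

Da Silva, Harko, Lobo and Rosa [8, 9] studied strings in the generalized hybrid theory. They replaced the vortex by Vilenkin's pressureless source [10], and found exact solutions for constant potentials and numerical ones for several others. The exact solutions have scalar fields that diverge where the circular radius vanishes, and the numerical ones start from a circle of nonzero radius. Bronnikov, Bolokhov and Skvortsova [11] raised the issue of axis regularity in the original hybrid theory. They built regular vacuum configurations, which require a potential that changes sign.

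Actual vortices have been studied in theories with one gravitational scalar. Gregory and Santos [12] treated a massive dilaton perturbatively. Morais Graça [13] and Morais Graça and Bezerra [14] found numerically that polynomial $f(R)$ corrections lower the deficit angle and raise $\eta_c$. Related effects have been seen numerically for monopoles [15, 16]. These works give neither an existence proof nor a law for the critical scale.

Here we treat the coupled Higgs, gauge and gravitational equations without approximation. We prove existence up to a sharp threshold, prove the monotonicity observed in [13, 14] for the strings of least deficit, and find the asymptotic law for $\eta_c$. We obtain a variational problem by solving the gravitational constraint, an idea used for monopoles by van Nieuwenhuizen, Wilkinson and Perry [17]. Our functional is equivalent to Thorne's C-energy [18], which was applied to dilatonic strings in [12]. The law for $\eta_c$ comes from a quantity that is monotone across the string, Eq. (16).

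## 2. Generalized hybrid metric-Palatini gravity

The action is

$$
S=\int\sqrt{-g}\left[\frac{f(R,\mathcal R)}{2\kappa^2}-|D\Phi|^2-\frac14F_{ab}F^{ab}-\frac{\beta e_0^2}{2}\left(|\Phi|^2-\eta^2\right)^2\right]d^4x, \tag{1}
$$

where $\kappa^2=8\pi G=M_P^{-2}$, $D=\nabla-ie_0\mathcal A$, $F=d\mathcal A$ and $\beta>0$. The Bogomol'nyi coupling is $\beta=1$.

### 2.1 Scalar-tensor representation

Put $\alpha=f_R+f_{\mathcal R}$, $\psi=-f_{\mathcal R}$ and $V=Rf_R+\mathcal Rf_{\mathcal R}-f$. When the map $(R,\mathcal R)\mapsto(\alpha,\psi)$ is invertible, $f$ may be replaced in (1) by [2, 8]

$$
\alpha R-\frac{3}{2\psi}(\partial\psi)^2-V(\alpha,\psi). \tag{2}
$$

We work with (2) in the ghost-free sector $\alpha,\psi>0$. We write $V=m^2v(\alpha,\psi)$, with $v$ smooth for $\alpha>0$, $\psi\ge0$, and make two assumptions.

**(V1)** The function $v$ is nonnegative and has a single zero $(1,\psi_0)$, with $\psi_0>0$. Its Hessian there is positive definite, and $v$ is bounded away from zero outside each neighbourhood of this point.

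**(V2)** $v+|v_\alpha|+|v_\psi|\le C(1+\alpha+\psi)^k$ for some $0\le k<5$.

Examples are given in Section 5. The letters $c$ and $C$ denote positive constants that may change from line to line.

### 2.2 Einstein frame

We measure lengths in units of $\kappa/e_0$ and define

$$
\gamma=\kappa^2\eta^2,\qquad \varepsilon=\frac{m\kappa}{e_0},\qquad \alpha=e^\phi,\qquad \psi=\chi^2,\qquad w=\frac\gamma\alpha,\qquad u=\frac{v}{\alpha^2}.
$$

In terms of $\hat g=\alpha g$, $\hat\Phi=\Phi/\eta$ and $\hat F=e_0F$, the Lagrangian is proportional to

$$
\tfrac12\hat R-\tfrac34|\partial y|^2-\tfrac12\varepsilon^2u-w|D\hat\Phi|^2-\tfrac14\hat F^2-\tfrac\beta2w^2(1-|\hat\Phi|^2)^2. \tag{3}
$$

Here $y=(\phi,\chi)$, and $|dy|^2=d\phi^2+4e^{-\phi}d\chi^2$ is the metric of a hyperbolic plane.

We allow $\chi\in\mathbb R$ for now and show later that $\chi>0$ on our solutions. There are then two vacua, $(0,\pm\chi_0)$, with $\chi_0=\sqrt{\psi_0}$. The distance $d(y)$ to the nearer one satisfies

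$$
\cosh\frac d2=\frac{(|\chi|-\chi_0)^2+\alpha+1}{2\sqrt\alpha}. \tag{4}
$$

In particular, $|\phi|\le d$ and $|\chi|\le Ce^{d/2}$.

## 3. Dynamical equations of local strings

Fix an integer $n\ge1$ and consider

$$
g=-N^2dt^2+dr^2+W^2d\theta^2+K^2dz^2,\qquad \Phi=\eta Xe^{in\theta},\qquad e_0\mathcal A=(n-P)\,d\theta, \tag{5}
$$

where all functions depend on $r\in[0,\infty)$. A **conical string** is a solution of this form that is smooth on $\mathbb R^4$, has $\alpha,\psi>0$, and behaves as follows when $r\to\infty$:

- $(\alpha,\psi,X,P)\to(1,\psi_0,1,0)$;
- $N$ and $K$ tend to positive constants, and $rK',\,r\alpha'\to0$;
- $W'\to1-\delta/2\pi>0$.

The number $\delta$ is the deficit angle. A **ground state** is a conical string with the least $\delta$.

Vilenkin's approximation cannot describe such a string when (V1) holds. With $N=K=1$ and no transverse pressure, the equations of [8] give $(W\alpha')'=-WV$. Then $\int WV\,dr=0$, which forces the vacuum. We therefore keep the full stress tensor.

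### 3.1 The deficit angle as a functional

Write the Einstein-frame metric as

$$
\hat g=e^{2U}dz^2+e^{-2U}\left(-\mathcal N^2dt^2+dx^2+\rho^2d\theta^2\right),\qquad \rho=\alpha KW,\quad dx=\alpha K\,dr.
$$

Reduction along $z$ gives three-dimensional Einstein gravity for the metric in brackets. The field $U$ has Lagrangian $-(\partial U)^2$, the Maxwell term acquires a factor $e^{2U}$, and the potentials acquire a factor $e^{-2U}$.

The Hamiltonian constraint equates $-\rho_{xx}/\rho$ to the energy density, which is nonnegative. On a conical string, $A=\rho_x$ therefore decreases from $1$ to $1-\delta/2\pi>0$. Hence $s=\ln\rho$ is a coordinate covering all $r>0$. A dot will denote $d/ds$.

Set $L=e^l=\rho e^{-U}$ and

$$
\tau=(1-\dot l)^2+\tfrac34|\dot y|^2+w\dot X^2+\frac{\dot P^2}{2L^2},
$$

$$
p_m=wP^2X^2+\tfrac\beta2L^2w^2(1-X^2)^2,\qquad p=p_m+\tfrac12\varepsilon^2L^2u. \tag{6}
$$

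With $\mathcal N=AE$, the reduced action is proportional to

$$
\int E\left[\tfrac12(A^2)^{\cdot}+A^2\tau+p\right]ds.
$$

Varying $E$ and $A^2$ gives $(A^2)^\cdot=-2A^2\tau-2p$ and $\dot E=2\tau E$. After normalizing the time coordinate, these integrate to

$$
E(s)=\exp\Big(2\int_{-\infty}^s\tau\Big),\qquad b(s):=EA^2=1-2\int_{-\infty}^sEp. \tag{7}
$$

Consequently $(1-\delta/2\pi)^2=Q$, where

$$
Q=\frac{1-I}{E(\infty)},\qquad I=I_m+I_g,\qquad I_m=2\int Ep_m\,ds,\qquad I_g=\varepsilon^2\int EL^2u\,ds. \tag{8}
$$

Call $(l,y,X,P)\in H^1_{\rm loc}(\mathbb R)$ a **profile** if $\int\tau<\infty$, $I<\infty$ and $P(-\infty)=n$. Equations (7) and (8) define $Q$ for every profile. We have shown that every conical string gives a profile with $Q>0$.

The functional $Q$ is invariant under translations of $s$. The replacements $X\to\min(|X|,1)$ and $\chi\to|\chi|$ increase neither $\tau$ nor $p$, so we may assume $0\le X\le1$ and $\chi\ge0$. By the Cauchy–Schwarz inequality,

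$$
|l(s)-l(0)-s|+\operatorname{dist}\big(y(s),y(0)\big)\le C\sqrt{|s|}, \tag{9}
$$

where $C$ depends only on $\int\tau$.

### 3.2 Field equations

The linear equation for $A^2$ shows that a compactly supported variation changes $Q$ by

$$
-\frac{2}{E(\infty)}\int(b\,\delta\tau+E\,\delta p)\,ds.
$$

A critical point with $Q>0$ therefore satisfies the remaining equations of the reduced action:

$$
(b\dot U)^\cdot=\frac{b\dot P^2}{2L^2}-\tfrac12EL^2\left[\beta w^2(1-X^2)^2+\varepsilon^2u\right], \tag{10}
$$

$$
\tfrac32(b\dot\phi)^\cdot=-b\left(3e^{-\phi}\dot\chi^2+w\dot X^2\right)-E\left[wP^2X^2+\beta L^2w^2(1-X^2)^2\right]+\tfrac12\varepsilon^2EL^2u_\phi, \tag{11}
$$

$$
6(be^{-\phi}\dot\chi)^\cdot=\varepsilon^2EL^2\alpha^{-2}v_\psi\,\chi, \tag{12}
$$

$$
(bw\dot X)^\cdot=EwX\left[P^2-\beta wL^2(1-X^2)\right], \tag{13}
$$

$$
(b\dot P/L^2)^\cdot=2EwX^2P. \tag{14}
$$

The $\theta\theta$ Einstein equation follows from the Bianchi identity, because $\rho_x\ne0$. The off-diagonal equations hold by symmetry.

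## 4. Solutions for general potentials

Define $\mathcal E=EL^2$ and $\Theta=\mathcal E/w^3$. Completing squares in (6) gives two identities, which hold whether or not the field equations do:

$$
(\ln\mathcal E)^\cdot=2\left(\dot l-\tfrac12\right)^2+\tfrac32\left(1+|\dot y|^2\right)+2w\dot X^2+\frac{\dot P^2}{L^2}, \tag{15}
$$

$$
(\ln\Theta)^\cdot=2\left(\dot l-\tfrac12\right)^2+\tfrac32(1+\dot\phi)^2+6e^{-\phi}\dot\chi^2+2w\dot X^2+\frac{\dot P^2}{L^2}\ \ge\ 0. \tag{16}
$$

Two constants enter the result.

**The Higgs constant.** A **core** consists of $H^1_{\rm loc}$ functions $l$, $w>0$, $X$, $P$ on $(-\infty,0]$ with $\int\tau<\infty$, $P(-\infty)=n$, $X(0)=1$ and $P(0)=0$. Here $\tau$ is evaluated with $\dot\phi=-\dot w/w$ and $\dot\chi=0$. Put

$$
\mathcal K=\sup_{\rm cores}\frac{1-I_m}{\Theta(0)}. \tag{17}
$$

This depends only on $n$ and $\beta$.

**The gravitational constant.** For $H^1_{\rm loc}$ paths $y(s)$, $s\ge0$, starting at $y_0$, put

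$$
\Gamma(s)=\exp\Big[\tfrac32\int_0^s(1+|\dot y|^2)\Big],\qquad J(y_0)=\inf\int_0^\infty u\,\Gamma\,ds,
$$

$$
j(a)=a^{-3}\inf_\chi J(\ln a,\chi),\qquad \mathcal J=\lim_{a\to\infty}j(a). \tag{18}
$$

This depends only on $v$. We call $\int u\Gamma\,ds$ the cost of the path.

**Theorem.** *Assume (V1) and (V2), and let $n\ge1$, $\beta>0$ and $\varepsilon>0$.*

*(a) There is a $\gamma_c\in(0,\infty)$ such that conical strings exist if and only if $0<\gamma<\gamma_c$. For each such $\gamma$ there is a ground state that is boost invariant, geodesically complete and exponentially localized. Its deficit angle increases continuously and strictly from $0$ to $2\pi$ as $\gamma$ runs through $(0,\gamma_c)$.*

*(b) If two such potentials satisfy $V_1\le V_2$, then $\gamma_{c,1}\ge\gamma_{c,2}$, and the ground-state deficits satisfy $\delta_1\le\delta_2$. Whenever GR has a conical string with the same $n,\beta,\gamma$, a ground state exists and has a strictly smaller deficit.*

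*(c) The constants $\mathcal K$ and $\mathcal J$ are finite and positive, and*

$$
\lim_{\varepsilon\to0}\varepsilon^2\gamma_c^3=\frac{\mathcal K}{\mathcal J},
\qquad\text{that is,}\qquad
\eta_c\sim\Big(\frac{\mathcal K}{\mathcal J}\Big)^{1/6}M_P\Big(\frac{e_0M_P}{m}\Big)^{1/3}. \tag{19}
$$

The rest of this section is the proof.

### 4.1 Estimates for the gravitational scalars

**Lemma 1.** *The infimum $J$ may be taken over paths that reach a vacuum at finite $s$ and stay there. For each $h>0$ there is a $c_h>0$ such that $J(y)\ge c_he^{3d(y)}$ whenever $d(y)\ge h$. The function $j$ is nondecreasing on $(1,\infty)$, and*

$$
0<j(a)\le\mathcal J\le\int_1^\infty v(\alpha,\psi_0)\,\alpha^{-6}\,d\alpha<\infty. \tag{20}
$$

*Proof.* Since $1+|\dot y|^2\ge2|\dot y|$, the quantity $\ln\Gamma$ is at least three times the length travelled. Thus $u\Gamma\ge v/\alpha(0)^2$.

A path of finite cost has a sequence $s_i\to\infty$ along which $u\Gamma\to0$. By (V1), $d\to0$ and $\Gamma d^2\to0$ along it. Joining $y(s_i)$ to the nearer vacuum by a geodesic in unit time costs $O(\Gamma d^2)$. This proves the first claim.

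If $d(y_0)\ge h$, such a path crosses the compact region $h/2\le d\le h$ inwards during some interval $[s_1,s_2]$. There $u\ge c$, and $\Gamma(s_1)\ge e^{3(d(y_0)-h)}$. Using $|\dot y|^2\le\frac23\dot\Gamma/\Gamma$, we get

$$
\frac{h^2}4\le\int_{s_1}^{s_2}\frac{|\dot y|^2}{\Gamma}\int_{s_1}^{s_2}\Gamma\le\frac{2}{3\Gamma(s_1)}\int_{s_1}^{s_2}\Gamma.
$$

This gives the lower bound on $J$. It also gives $j(a)>0$, since $d\ge\ln a$.

A path of finite cost starting at $\alpha=a'>a$ meets $\alpha=a$ with $\Gamma\ge(a'/a)^3$. Hence $j(a')\ge j(a)$. Finally, the path with $\chi=\chi_0$ and $\dot\phi=-1$, stopped at the vacuum, has $\Gamma=(a/\alpha)^3$. It gives the upper bound in (20), which is finite by (V2). ∎

By (15), every profile satisfies, for every $s$,

$$
I_g\ \ge\ \varepsilon^2\mathcal E(s)\,J(y(s))\ \ge\ \varepsilon^2\gamma^3\,\Theta(s)\,j(\alpha(s)), \tag{21}
$$

where the second inequality is used only for $\alpha(s)>1$.

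Since $\mathcal E\to\infty$ as $s\to\infty$, Lemma 1 and (21) show that $y$ tends to a vacuum, so $w\to\gamma$. The functions $\dot X$, $L(1-X^2)$ and $PX$ are then square integrable near $+\infty$. Hence $X\to1$, and $P\to0$ along a sequence.

### 4.2 Estimates for the vortex

Put $\beta_*=\min(1,\sqrt\beta)$, $M=3+2/\beta_*$ and $B=P(1-X^2)$.

**Lemma 2.** *Consider $H^1_{\rm loc}$ fields on $\mathbb R$ with $\int_{-\infty}^0\tau<\infty$, $P(-\infty)=n$ and $I_m<1$, such that $B\to0$ along a sequence $s\to+\infty$. Suppose $w\ge M$ on $[s_1,\infty)$. Then $w=M$ at some point of $(-\infty,s_1]$, and*

$$
\Theta(s_1)\ge\Theta_*:=\frac{3n^2}{8M^3}.
$$

*Proof.* Define $A\in(0,1]$ by (7), with $p_m$ in place of $p$. Then $-\dot A=A\tau+p_m/A\ge2\sqrt{\tau p_m}$, so

$$
\int2\sqrt{\tau p_m}\,ds\le1-A(\infty)<1. \tag{22}
$$

Let $Y=\sqrt w\,X$. Since $\dot Y=\sqrt w\dot X-\frac12Y\dot\phi$, we have $\dot Y^2\le\tau(1+Y^2/3)$. Together with $p_m\ge P^2Y^2$, this gives the first inequality below. The second is the Cauchy–Schwarz inequality applied to the $X$ and $P$ terms of (6):

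$$
2\sqrt{\tau p_m}\ge6|P|\left|\frac{d}{ds}\sqrt{1+Y^2/3}\right|,\qquad 2\sqrt{\tau p_m}\ge\beta_*w|\dot B|. \tag{23}
$$

Suppose that $P>n/2$ on all of $(-\infty,s_1]$. Since $I_m<\infty$, $Y\to0$ along a sequence tending to $-\infty$. Then (22) and the first inequality in (23) give $\sqrt{1+Y(s_1)^2/3}\le4/3$. Thus $X(s_1)^2\le7/(3M)$. The second inequality now yields

$$
1>\beta_*MB(s_1)\ge\tfrac12\beta_*\left(M-\tfrac73\right)>1,
$$

a contradiction. So $P\le n/2$ somewhere on $(-\infty,s_1]$.

From (15) and $E\ge1$ we have $\dot{\mathcal E}\ge\frac32\mathcal E+\dot P^2$. Hence $(\sqrt{\mathcal E})^\cdot\ge\sqrt{3/2}\,|\dot P|$, and so $\mathcal E(s_1)\ge3n^2/8$.

Because $P(-\infty)=n$, the points $s_1$ that satisfy the hypothesis are bounded below. At the smallest one $w=M$, so $\Theta\ge\Theta_*$ there. The monotonicity (16) completes the proof. ∎

Any core extends to $s>0$ with $\dot l=\frac12$, $\dot\phi=-1$, $X=1$ and $P=0$. On this extension $\Theta$ is constant and $w\to\infty$. Lemma 2 therefore gives $\mathcal K\le1/\Theta_*$.

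For positivity, take $w$ constant and

$$
L=L_0e^s,\qquad X=e^s,\qquad P=n(1-e^{2s}).
$$

With $\mu=w+2n^2/L_0^2$, this core has $E=\exp(\mu e^{2s})$ and

$$
I_m=\left(wn^2+\tfrac12\beta w^2L_0^2\right)\int_0^1(1-x)^2e^{\mu x}dx,\qquad \Theta(0)=\frac{e^\mu L_0^2}{w^3}. \tag{24}
$$

For $L_0^2=1/w$, both $\mu$ and $I_m$ are $O(w)$ as $w\to0$. Hence $0<\mathcal K<\infty$.

### 4.3 Existence of a maximizer

Suppose $Q_*=\sup Q>0$, and take a maximizing sequence. Along it $I<1$ and $E(\infty)\le1/Q$, so (9) holds uniformly.

Translate each profile so that $l(0)=0$. Then $\mathcal E(0)\ge1$, and (21) with Lemma 1 bounds $d(y(0))$. For $s\le0$ we also have, uniformly,

$$
|P(s)-n|^2\le\int_{-\infty}^sL^2\int_{-\infty}^s\frac{\dot P^2}{L^2}\le Ce^s.
$$

The sequence is therefore bounded in $H^1_{\rm loc}$. A subsequence converges weakly and locally uniformly, and the limit has $P(-\infty)=n$.

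The density $\tau$ is nonnegative and convex in the derivatives. Hence $E(s)$ is lower semicontinuous for every $s\le\infty$, and by Fatou's lemma so is $I$. The limit is thus a profile with $Q\ge Q_*$.

This maximizer has $0\le X\le1$ and $\chi\ge0$. It solves (10)–(14) weakly, with $b$ and $E$ continuous and bounded between positive constants. The integrated equations then show, by iteration, that it is smooth in $s$.

### 4.4 Regularity of the solution

**Boost invariance.** Equations (7) and (10)–(14) imply that $b(\tau-2\dot U)-Ep$ is constant. This is the first integral associated with translations of $s$. The constant is zero, because $\tau$, $p$ and $\dot U^2$ are integrable. Therefore

$$
2\dot U=\tau-p/A^2=(\ln AE)^\cdot.
$$

So $U$ has finite limits at both ends, and $\mathcal N\propto e^{2U}$. After rescaling $t$, this means $N=K$.

**Infinity.** Put $\zeta=(\phi,\chi-\chi_0,X-1,P)$ and $\Pi=b\,\zeta\cdot\partial\tau/\partial\dot\zeta$. The function

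$$
D=\dot\phi^2+\dot\chi^2+\dot X^2+\frac{\dot P^2}{L^2}+P^2+L^2\left[\phi^2+(\chi-\chi_0)^2+(1-X)^2\right]
$$

is integrable near $+\infty$, and $|\Pi|\le CD/L$.

By (11)–(14), $\dot\Pi=(\zeta\cdot\partial_\zeta+\dot\zeta\cdot\partial_{\dot\zeta})(b\tau+Ep)$, with $b$, $E$ and $l$ held fixed. The first three components of $\zeta$ tend to zero, and the dependence on $P$ is exactly quadratic. So $\dot\Pi$ equals twice the quadratic part of $b\tau+Ep$ in $(\zeta,\dot\zeta)$, up to $o(D)$. By (V1), $\dot\Pi\ge cD$ for large $s$.

The tail $Z=\int_s^\infty D$ thus obeys $cZ\le-\Pi\le-C\dot Z/L$. Since $L$ is comparable to $\rho$, we get $Z=O(e^{-c\rho})$. Hence $\zeta$ decays exponentially in $\rho$. Integrating (10)–(14) from infinity gives the same decay for $\dot\zeta$ and $\dot U$.

In the Jordan frame $W=L/\sqrt\alpha$ and $dr=W\,ds/A$. So $r$ is comparable to $\rho$, and

$$
W'=A\left(1-\dot U-\tfrac12\dot\phi\right)\longrightarrow\sqrt{Q_*}.
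$$

All the conditions at infinity are satisfied.

**The axis.** In the following estimates $\nu>0$ is arbitrarily small. By (4), (9) and (V2), every term in (10)–(13) that carries a factor $L^2$ is $O(\rho^{2-\nu})$ as $s\to-\infty$.

Let $Z_0=\int_{-\infty}^sw(\dot X^2+X^2)$, which is finite. Since $b,E\to1$ and $P\to n\ge1$, Eq. (13) gives $(bwX\dot X)^\cdot\ge(1-o(1))\dot Z_0$. The function $wX\dot X$ is integrable, so it tends to zero along a sequence. Integrating,

$$
(1-o(1))Z_0\le bwX\dot X\le\tfrac12\dot Z_0,\qquad\text{so}\qquad Z_0=O(\rho^{2-\nu}).
$$

The right side of (11) is integrable near $-\infty$, and $\dot\phi$ is square integrable. Hence $b\dot\phi\to0$. Dropping the negative terms in (11) gives $\dot\phi\le C\rho^{2-\nu}$, so $\phi$ is bounded below near the axis.

By (12), $be^{-\phi}\dot\chi$ has a limit at $-\infty$. This limit is zero, because $\int e^{-\phi}\dot\chi^2<\infty$ and $\phi$ is bounded below. Thus $\dot\chi=O(\rho^{2-\nu})$, and then (11) gives $\dot\phi=O(\rho^{2-\nu})$. So $y$ has a finite limit.

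The bound on $Z_0$ and Eqs. (13), (14), (10) and (7) now give, in turn,

$$
X,\dot X=O(\rho^{1-\nu}),\qquad n-P,\ \dot P,\ \dot U=O(\rho^2),\qquad \dot A,\dot E=O(\rho^{2-\nu}).
$$

Introduce isothermal Cartesian coordinates for $d\rho^2/A^2+\rho^2d\theta^2$. Their radius is $\exp\int ds/A$, which is comparable to $\rho$ near the axis. In these coordinates $\mathcal A$ is divergence free. The fields $U$, $y$, $\Phi$, $\mathcal A_i$, $\ln\mathcal N$ and the logarithm of the conformal factor are continuous, with gradients $O(\rho^{-\nu})$.

On the punctured disc, the Laplacian of each field is an expression at most quadratic in the gradients, with smooth coefficients. The gradient bound makes this system hold weakly across the origin, with right sides in every $L^q$, $q<\infty$. The usual $W^{2,q}$ and Schauder iteration shows that the solution is smooth on the axis.

Finally, $\chi\ge0$ solves the homogeneous linear elliptic equation corresponding to (12), and $\chi\to\chi_0>0$. The strong maximum principle gives $\psi>0$ everywhere.

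The maximizer is therefore a conical string, and by Section 3.1 it is a ground state. Its transverse metric is complete, and $N=K$ lies between positive constants. The conserved $t$ and $z$ momenta then bound the transverse speed of each geodesic, which proves geodesic completeness.

### 4.5 The threshold and the comparison of theories

We have shown that conical strings exist exactly when some profile has $I<1$.

For a fixed profile, $I$ and $E(\infty)$ are continuous and nondecreasing in $\gamma$. Moreover $I$ is strictly increasing, because $p_m\not\equiv0$. For small $\gamma$, take the core (24) with $y=(0,\chi_0)$, $w=\gamma$ and $L_0^2=1/\gamma$, and extend it by $\dot l=1$, $X=1$, $P=0$. This profile has $Q\to1$ as $\gamma\to0$.

The admissible couplings thus form an open interval $(0,\gamma_c)$. On it $Q_*$ decreases strictly, starting from the limit $1$. We prove $\gamma_c<\infty$ in Section 4.6.

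As a supremum of continuous functions, $Q_*$ is lower semicontinuous. Section 4.3 applies equally to maximizers with $\gamma_i\to\gamma>0$, and gives $Q_*(\gamma)\ge\limsup Q_*(\gamma_i)$ whenever the right side is positive. Hence $Q_*$ is continuous on $(0,\gamma_c)$ and tends to zero at $\gamma_c$. This proves (a).

Lowering $V$ lowers $I$ and leaves $E$ unchanged, which proves the first part of (b). A conical string of GR gives a profile with $y\equiv(0,\chi_0)$ and $Q=(1-\delta_{\rm GR}/2\pi)^2$. For this profile the left side of (11) vanishes, while the right side is negative somewhere. It is therefore not a maximizer, and $\delta<\delta_{\rm GR}$. This proves (b).

### 4.6 The maximal symmetry-breaking scale

Write $\lambda=\varepsilon^2\gamma^3$.

**Strings exist below the limit.** Fix $0<\lambda<\mathcal K/\mathcal J$ and let $\varepsilon\to0$, so that $\gamma\to\infty$. Choose a fixed core with

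$$
I_m+\lambda\mathcal J\,\Theta(0)<1.
$$

On the core set $\alpha=\gamma/w$, and put $a=\gamma/w(0)$.

By Lemma 1, there is a path from some point $(\ln a,\chi_1)$ that reaches a vacuum at finite $s$ and costs at most $a^3(\mathcal J+1/a)$. The lower bound on $J$ gives $d(\ln a,\chi_1)\le\ln a+C$. By (4), $\chi_1^2\le C\gamma$.

Set $\chi=\chi_1$ on the core. For $s>0$, let $y$ follow the chosen path, with $X=1$, $P=0$ and $\dot l=\frac12$. Once the vacuum is reached, take $\dot l=1$. This defines a profile.

On the core, (V2) gives $u\le C\gamma^{k-2}w^2(1+1/w)^k$. By (9), the core contributes $O(\varepsilon^2\gamma^{k-2})=O(\gamma^{k-5})$ to $I_g$. Along the path, (15) gives $\mathcal E=\Theta(0)\gamma^3a^{-3}\Gamma$. Therefore

$$
I\le I_m+\lambda\,\Theta(0)\left(\mathcal J+1/a\right)+O(\gamma^{k-5})<1
$$

for small $\varepsilon$. Hence $\liminf_{\varepsilon\to0}\varepsilon^2\gamma_c^3\ge\mathcal K/\mathcal J$.

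**No strings exist above the limit.** We claim that every sequence of profiles with $I<1$ and $\gamma\to\infty$, for arbitrary values of $\varepsilon$, satisfies

$$
\limsup\lambda\le\mathcal K/\mathcal J. \tag{25}
$$

We may assume $\lambda\ge\lambda_0>0$ and $\gamma^{1/3}>M$. The idea is to cut a core out of each profile at negligible cost.

By Lemma 2, $w$ takes the value $M$, and we know that $w\to\gamma$ at infinity. Let $s_a$ be the last point where $w=\gamma^{1/3}$. Let $s_b$ be the first later point where $w=\gamma^{2/3}$. On $[s_a,s_b]$ we have $\alpha\ge\gamma^{1/3}$, so Lemma 2 and (21) give

$$
\Theta_*\le\Theta\le\frac1{\lambda_0\,j(\gamma^{1/3})}\le C.
$$

By (16), $\int_{s_a}^{s_b}(1+\dot\phi)^2\le C$. The field $\phi$ drops by $\frac13\ln\gamma$ over this interval. Its length $T$ therefore satisfies $\frac13\ln\gamma\le T+\sqrt{CT}$, and $T\to\infty$.

Since $I_m<1$, there is a point $s_1\in[s_a,s_b]$ at which

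$$
Ep_m=\Theta\left[w^4X^2\frac{P^2}{L^2}+\frac\beta2w^5(1-X^2)^2\right]\le\frac1{2T}. \tag{26}
$$

Because $\Theta\ge\Theta_*$ and $w\ge1$, it follows that $X(s_1)\to1$ and that $w(1-X)^2+P^2/L^2=O(1/T)$ at $s_1$.

Discard the profile beyond $s_1$. On $[s_1,s_1+1]$ set $\dot l=\frac12$, $\dot\phi=-1$ and $\dot\chi=0$, and bring $X$ and $P$ linearly to $1$ and $0$. On this interval $w$ and $L$ change by bounded factors. By (16), $\ln\Theta$ increases by $O(1/T)$. By the formula in (26), the interval adds $O(1/T)$ to $I_m$.

Now make $\chi$ constant everywhere, which can only decrease $E$, $\Theta$ and $I_m$. After a translation, the result is a core. The definition (17) then gives, for the original profile,

$$
1-I_m\le\mathcal K\,\Theta(s_1)\big(1+O(1/T)\big)+O(1/T).
$$

On the other hand, (21) gives

$$
\lambda\,\Theta(s_1)\,j(\gamma^{1/3})\le I_g<1-I_m.
$$

Dividing by $\Theta(s_1)\ge\Theta_*$, and using $j(\gamma^{1/3})\to\mathcal J$, proves (25).

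At fixed $\varepsilon$, (25) excludes $\gamma_c=\infty$. As $\varepsilon\to0$, we have already shown that $\gamma_c\to\infty$. Applying (25) to $\gamma=\gamma_c-1$ gives $\limsup\varepsilon^2\gamma_c^3\le\mathcal K/\mathcal J$. This completes the proof of the theorem. ∎

## 5. Solutions with specific potentials

### 5.1 Quadratic $f(R,\mathcal R)$

Let

$$
f=(1+\psi_0)R-\psi_0\mathcal R+m^{-2}q(R,\mathcal R),
$$

where $\psi_0>0$ and $q$ is any positive definite quadratic form. Then $v$ is a positive definite quadratic form in $(\alpha-1,\psi-\psi_0)$, so (V1) and (V2) hold. Normalize $m$ so that $v(\alpha,\psi_0)=\frac32(\alpha-1)^2$. The integral in (20) is then $1/20$.

Take $n=1$ and $\beta\le1$. In (24), choose $w=2/3$ and $L_0^2=3/2$. This gives $\mu=2$ and

$$
I_m\le\frac{e^2-5}{4},\qquad\Theta(0)=\frac{81e^2}{16}.
$$

For $\gamma\ge2/3$, set $\chi=\chi_0$ and continue this core as in Section 4.6, along the path $\dot\phi=-1$. On the core, $u\le3/2$ and $\int\mathcal E\,ds=\frac38(e^2-1)$. Hence

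$$
I\le\frac{e^2-5}{4}+\varepsilon^2\left[\frac{9(e^2-1)}{16}+\frac{81e^2}{320}\gamma^3\right]<0.598+1.88\,\varepsilon^2(\gamma^3+2).
$$

This is less than one when $\varepsilon^2(\gamma^3+2)=1/5$. We conclude that

$$
\gamma_c^3>\frac1{5\varepsilon^2}-2\qquad\text{for all }0<\varepsilon\le\tfrac14. \tag{27}
$$

For comparison, in GR one has $w\equiv\gamma$, and (22) and (23) reduce to the bound $\delta\ge2\pi n\beta_*\gamma$ of Bogomol'nyi type [4, 5]. For $n=\beta=1$, GR therefore has no conical string with $\gamma\ge1$. With $m=10^{-5}M_P$ and $e_0=0.1$, Eq. (27) gives conical strings in the hybrid theory for every $\gamma\le270$.

### 5.2 Additive potentials and metric $f(R)$ gravity

Let $v=v_1(\alpha)+(\psi-\psi_0)^2$. Replacing $\chi$ by $\chi_0$ increases $Q$, so ground states have $\psi\equiv\psi_0$. The remaining equations are those of metric $f(R)$ gravity, with $\alpha=f'$ and $m^2v_1=Rf'-f$. The theorem therefore holds in these theories too. In particular, (19) and (27) apply to the Starobinsky model $f=R+R^2/6m^2$.

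Here $\mathcal J$ is determined by one first-order equation. For $\phi\ge0$, let

$$
\frac{d\mathcal W}{d\phi}=\frac32\sqrt{\mathcal W^2+\tfrac23u},\qquad\mathcal W(0)=0.
$$

This is a fake superpotential equation of the kind used for domain walls [19]. We claim that

$$
\mathcal J=\lim_{\phi\to\infty}e^{-3\phi}\,\mathcal W(\phi)^2. \tag{28}
$$

In (18) it suffices to use paths with $\chi=\chi_0$ and $\phi\ge0$. Along any such path,

$$
(\Gamma\mathcal W^2)^\cdot+u\Gamma=\tfrac32\Gamma\left(\mathcal W\dot\phi+\tfrac23\mathcal W_\phi\right)^2.
$$

Integration gives $J\ge\mathcal W^2$.

For the converse, follow the path on which the square vanishes down to $\phi=h$, and then go linearly to zero in time $h^2$. Near zero, $u$ and $\mathcal W$ are both comparable to $\phi^2$. The last segment therefore costs $O(\Gamma\mathcal W^2)$, evaluated at $\phi=h$. This tends to zero with $h$, because on the first segment

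$$
\frac{d\ln(\Gamma\mathcal W^2)}{d\phi}=\frac{3u}{2\mathcal W\mathcal W_\phi}\ge\frac c\phi
$$

for small $\phi$. Thus $J=\mathcal W^2$, and (28) follows.

Finally, consider the models of [14] without cosmological constant,

$$
f=R+a_2R^2+a_iR^i,\qquad a_2>0,\quad a_i\ge0,
$$

with an integer $i\ge3$. For $\alpha\ge1$ the potential is $V=\max_{R\ge0}(\alpha R-f)$. Continue it to $\alpha<1$ in any way compatible with (V1) and (V2).

Replacing $\phi$ by $\max(\phi,0)$ increases $Q$ unless $\phi\ge0$ already. Ground states therefore have $R\ge0$ and do not depend on the continuation. By Section 4.5, they have $\alpha>1$ somewhere.

For $\alpha>1$, the potential decreases strictly when either coefficient increases. Hence the ground-state deficit is strictly decreasing in both $a_2$ and $a_i$, and $\gamma_c$ is nondecreasing in both. This proves, for ground states, the trends found numerically in [13, 14].

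## 6. Conclusions

Generalized hybrid metric-Palatini gravity has smooth, geodesically complete Abelian-Higgs strings for every potential obeying (V1) and (V2). They exist for all winding numbers and self-couplings, and they realize every deficit angle between $0$ and $2\pi$. The transverse pressures omitted in Vilenkin's approximation are essential to them.

The largest symmetry-breaking scale of a conical string grows as $m^{-1/3}$. The mechanism is that a large value of $\alpha$ in the core weakens the effective coupling $w=\gamma/\alpha$. Returning $\alpha$ to its vacuum value contributes an amount proportional to $\varepsilon^2\alpha^3$ to $I$. The balance of these two effects gives (19).

The ground states minimize the C-energy among momentarily static data of the form (5). We have not proved that they are unique or dynamically stable. Those questions remain open here, as does the exact value of $\mathcal K$, for which we have given a variational formula and explicit bounds.
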